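# Degrees of Lipschitz and finite-energy self-maps of highly connected manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed $(m-1)$-connected manifold of dimension $n=2m\ge4$ whose intersection form does not embed in the exterior algebra of $\mathbb R^n$. We show that the largest degree of a self-map of $M$ with $n$-energy at most $E$ has exact order $E/\log E$. The largest degree of an $L$-Lipschitz self-map lies between constant multiples of $L^n(\log L)^{-1-\frac1{n-1}}$ and $L^n(\log L)^{-1-\frac1{n+3}+o(1)}$. For a connected sum of at least four complex projective planes, this narrows the range of the logarithmic exponent from $[\frac12,4]$ to $[\frac87,\frac43]$. The Lipschitz maps are built along a tree of thin tubes made of dyadic cubes. The upper bounds come from the heat flow of closed forms and the convexity of the nuclear norm.

**Contents.** 1. Introduction. 2. Cubes, ports and trees of tubes. 3. Closed forms under the heat flow. 4. Growth of the degree.

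## 1. Introduction

For a closed oriented Riemannian $n$-manifold $M$, let $D(L)$ be the largest $|\deg f|$ among $L$-Lipschitz maps $f:M\to M$. Let $\widetilde D(E)$ be the largest $|\deg f|$ among Lipschitz maps with energy $\int_M|df|^n\le E$. In the best known case, Theorems 1 and 2 read as follows.

> If $M$ is a connected sum of at least four copies of $\mathbb{CP}^2$, then $\widetilde D(E)\asymp E/\log E$, and
> $$\frac{L^4}{(\log L)^{4/3}}\ \lesssim\ D(L)\ \lesssim\ L^4\Big(\frac{\log\log L}{\log L}\Big)^{8/7}.$$

On a sphere there is no difficulty. Comparing volumes gives $D(L)\le L^n$, and this order is reached by wrapping many small balls around the target. Gromov asked how the growth of $D(L)$ depends on the topology of $M$ [Gro99]. Berdnikov and Manin [BM22] showed that the order $L^4$ is still reached by a connected sum of three copies of $\mathbb{CP}^2$, and is not reached with four. The reason is that the wedge product on $\Lambda^2\mathbb R^4$ has only three positive directions. Berdnikov, Guth and Manin [BGM24] then proved that, for four or more copies,
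$$L^4(\log L)^{-4}\lesssim D(L)\lesssim L^4(\log L)^{-1/2},$$
leaving open the size of the logarithmic loss. These are the best earlier bounds that we know.

We determine this loss exactly for the energy. For the Lipschitz constant we improve both bounds, but **we do not determine the exponent**. In dimension $n$ we confine it to
$$\Big[1+\frac1{n+3},\ 1+\frac1{n-1}\Big],$$
which fixes it up to $O(n^{-2})$. In particular it exceeds $1$, so that $D(L)=o(\widetilde D(L^n))$: the two problems have different answers.

Throughout, $n=2m$ with $m\ge2$, and $M$ is a closed connected oriented Riemannian $n$-manifold. Put $\nu=\frac12\binom nm$ if $m$ is even and $\nu=\binom nm$ if $m$ is odd. Our hypothesis is
$$\max(b_m^+,b_m^-)>\nu\quad(m\text{ even}),\qquad\qquad b_m>\nu\quad(m\text{ odd}),\tag{$*$}$$
where $b_m^\pm$ are the indices of the intersection form. An $(m-1)$-connected manifold that fails $(*)$ has $D(L)\asymp L^n$ [BM22, BGM24]. The letters $c,C$ denote positive constants that depend only on the manifolds and on choices fixed once and for all.

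Section 2 constructs the maps. A tube of width $w$ can carry about $(Lw)^n$ copies of the attaching map of the top cell of $M$. We distribute these copies through a tree of tubes with about $\log L$ generations, each of which occupies a volume of order $1/\log L$. Hardt and Rivière [HR03] related the transport of homotopy classes to branched networks, and a logarithm of the same origin appears in Bethuel's counterexample to weak density [Bet20]. Our construction for the energy is a variant of the recursion in [BGM24]. The only quantitative result that we import is a filling theorem from [BM22].

Section 3 contains the analysis. As in [BGM24], we pull back closed forms and use the fact that their regularizations cannot satisfy the cohomological relations pointwise. We measure the failure by the commutator of Constantin, E and Titi [CET94], which here has a div–curl structure in the sense of [CLMS93]. This gives the exponent $1$. To go beyond it, we test the relations against a slowly varying vector that is almost annihilated by the positive part of the forms.

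Section 4 states the two theorems and deduces them from these lemmas.

## 2. Cubes, ports and trees of tubes

In this section $M$ is $(m-1)$-connected and $b_m>0$. Write $I=[0,1]$.

### 2.1. Cross-sections and fillings

Fix a smooth closed ball in $M$ and identify it, by a bi-Lipschitz map, with the box $I^{n-1}\times[-1,2]$. The complement $M_0$ of its interior is homotopy equivalent to a wedge $Y$ of $b_m$ spheres of dimension $m$, with base point $y_0$. We triangulate $Y$ and fix Lipschitz homotopy inverses $p:M_0\to Y$ and $\iota:Y\to M_0$.

After a homotopy, $p$ equals $y_0$ on every facet of the box except the bottom one. On that facet it is a map $a:(I^{n-1},\partial I^{n-1})\to(Y,y_0)$. Let $\alpha\in\pi_{n-1}(Y)$ be the class of $a$. Since the box lies in $M$, we have $\iota_*\alpha=0$ in $\pi_{n-1}(M)$.

For each integer $q\ge1$ there is a based $Cq$-Lipschitz map $r_q:Y\to Y$ that sends each sphere to itself with degree $q^m$. Thus the formal space $Y$ is scalable in the sense of [BM22]. By Theorem A of that paper, a nullhomotopic $\Lambda$-Lipschitz map from a fixed finite complex to $Y$ has a $C(\Lambda+1)$-Lipschitz nullhomotopy. We use this in the following rescaled form.

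**Property 1 (Filling, [BM22]).** *Let $K$ be an $n$-cube of side $w$. Every nullhomotopic $\Lambda$-Lipschitz map $\partial K\to Y$ has a $C(\Lambda+1/w)$-Lipschitz extension to $K$.*

The next property supplies the cross-sections of our tubes.

**Property 2 (Cross-sections).** *There is an integer $q_0\ge2$ such that $(r_q)_*\alpha=q^n\alpha$ whenever $q_0$ divides $q$. For every $N\in\mathbb Z$, the class $N\alpha$ has a representative $g_N:(I^{n-1},\partial I^{n-1})\to(Y,y_0)$ with $\operatorname{Lip}g_N\le C|N|^{1/n}$.*

*Proof.* By Hilton's theorem, $\pi_{2m-1}(Y)$ is generated by the Whitehead products of distinct spheres and by the groups $\pi_{2m-1}(S^m)$ of the individual spheres. The map $r_q$ multiplies the Whitehead products by $q^n$.

A self-map of $S^m$ of degree $d$ sends $\gamma\in\pi_{2m-1}(S^m)$ to
$$d\gamma+\binom d2H(\gamma)[\mathrm{id},\mathrm{id}]=d^2\gamma-\binom d2\big(2\gamma-H(\gamma)[\mathrm{id},\mathrm{id}]\big);$$
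see [Whi78, Ch. XI]. Here $H$ is the Hopf invariant, which vanishes for odd $m$ and is normalized by $H([\mathrm{id},\mathrm{id}])=2$ for even $m$. The last bracket lies in the finite group $\ker H$. Hence $q_0=2|\ker H|$ has the first property.

For $N>0$, write $N=d_*+\sum_jd_j(2^jq_0)^n$ with $0\le d_*<q_0^n$ and $0\le d_j<2^n$. Take $d_*$ copies of $a$ on unit cubes. For each $j$, take $d_j$ copies of $r_q\circ a$, where $q=2^jq_0$, rescaled to cubes of side $q$. All these maps are $C$-Lipschitz, and the sides add up to at most $CN^{1/n}$. Place them in a row inside one cube of that side, extend by $y_0$, and rescale. For $N<0$ use a reflection, and let $g_0$ be constant. ∎

**Definition 1 (Distributors).** A *distributor of charge $N$* is a Lipschitz map $F:I^{n-1}\times[0,2]\to M$ that equals $\iota\circ g$ on the bottom facet and $\iota(y_0)$ on the other facets, where $g:(I^{n-1},\partial I^{n-1})\to(Y,y_0)$ is a Lipschitz representative of $N\alpha$. We call $g$ its *inlet*.

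**Lemma 1 (Closing up).** *Let $q$ be a positive multiple of $q_0$, and let $F$ be a distributor of charge $q^n$ with inlet $g$. Put $\Lambda=q+\operatorname{Lip}g$. There is a map $f:M\to M$ of degree $q^n$ with*
$$\operatorname{Lip}f\le C(\Lambda+\operatorname{Lip}F),\qquad \int_M|df|^n\le C\Big(\Lambda^n+\int|dF|^n\Big).$$

*Proof.* Set $f=\iota\circ r_q\circ p$ on $M_0$ and $f=F$ on $I^{n-1}\times[0,2]$. On the boundary of the remaining cube $I^{n-1}\times[-1,0]$, consider the map to $Y$ equal to $r_q\circ a$ on the bottom, $g$ on the top and $y_0$ on the sides. It is nullhomotopic by Property 2. Extend it by Property 1 and compose with $\iota$. Both bounds follow.

Since $H^m(M;\mathbb R)\cong H^m(M_0;\mathbb R)$, the map $f$ acts on this space as multiplication by $q^m$. The cup product is nondegenerate, so $\deg f=q^n$. ∎

### 2.2. Distributors of small energy

The energy is invariant under dilations of the domain, so here we may shrink the branches of the tree freely.

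**Lemma 2 (Nesting).** *For every $j\ge0$ there is a distributor $F_j$ of charge $N_j=(2^jq_0)^n$, with inlet $g_{N_j}$ and energy at most $C(j+1)2^{nj}$.*

*Proof.* A distributor $F_0$ exists because $\iota_*\alpha=0$ in $M$. Suppose that $F_j$ is given. In the top facet of $I^n$, choose $2^n$ cubes of dimension $n-1$ and side $1/4$ with disjoint interiors. Map each of them to $Y$ by a rescaled copy of $g_{N_j}$. Map the bottom facet by $g_{N_{j+1}}$, and the rest of $\partial I^n$ to $y_0$.

This map is nullhomotopic, so it has a $C2^j$-Lipschitz extension to $I^n$, which we compose with $\iota$. Above each small cube, place a copy of $F_j$ scaled by $1/4$. Extend by $\iota(y_0)$ to obtain $F_{j+1}$. The energies satisfy $E_{j+1}\le2^nE_j+C2^{nj}$, which gives the bound. ∎

### 2.3. Distributors of small Lipschitz constant

Now the width of each tube is dictated by the charge it carries, and tubes of very different widths must avoid each other. We arrange this by drawing them on dyadic grids and discarding some of the leaves.

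**Lemma 3 (Irrigation).** *For every $N\ge2$ there is a distributor $F$ of charge $N$, with inlet $g$, such that*
$$\operatorname{Lip}F+\operatorname{Lip}g\le CN^{1/n}(\log N)^{1/(n-1)}.$$

*Proof.* Let $\ell$ be the least integer with $2^{n\ell-1}\ge N$, and let $h\ge5$ be an integer to be chosen. We work in $I^n$ and extend $F$ by a constant above it. Dyadic cubes are closed, those of generation $j$ have side $2^{-j}$, and distances between sets are taken in the maximum norm.

*The tree.* For a dyadic cube $Q$ of generation $j$, join its center to the center of each child by changing the coordinates one at a time. These paths consist of edges of dyadic cubes of generation $j+2$, and they stay at distance at least $2^{-j-2}$ from $\partial Q$. Let $\Gamma_j$ be the union of these paths over all $Q$ of generation $j$. To $\Gamma_0$ we add the segment from the center of the bottom facet to the center of $I^n$.

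For $0\le j<\ell$, let $U_j$ be the union of the dyadic cubes of generation $j+h$ that meet $\Gamma_j$. It is a neighborhood of $\Gamma_j$ in $I^n$, and its points lie within $2^{-j-h}$ of $\Gamma_j$.

A *leaf* is a dyadic cube of generation $\ell$. A leaf with ancestors $Q_0\supset\dots\supset Q_\ell$ determines a path $\gamma_0\gamma_1\cdots\gamma_{\ell-1}$ from the bottom facet to its center, with $\gamma_i\subset\Gamma_i\cap Q_i$. Call the leaf *good* if
$$Q_{j+h-2}\cap U_j=\emptyset\qquad\text{for all }0\le j\le\ell-h+2.$$
The set $\Gamma_j$ consists of at most $C2^{nj}$ segments of length at most $2^{-j}$. So the proportion of cubes of generation $j+h-2$ that meet $U_j$ is at most $C2^{-(n-1)h}$. We can therefore choose $h$ with
$$2^h\le C\ell^{1/(n-1)}\tag{1}$$
so that at least half of the leaves are good. Keep exactly $N$ good leaves and their paths.

*Separation of generations.* Each retained path satisfies
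$$\gamma_i\cap U_j=\emptyset\qquad\text{whenever }j\le i-2.\tag{2}$$
If $i\ge j+h-2$, this holds because $\gamma_i\subset Q_{j+h-2}$. If $j+2\le i\le j+h-3$, then $\Gamma_j$ misses the interior of $Q_i$. Its distance from $\gamma_i$ is then at least $2^{-i-2}>2^{-j-h}$.

Call *cells* the maximal cubes among those used to define $U_0,\dots,U_{\ell-1}$. They have disjoint interiors. A cell of generation $j+h$ is said to have *level* $j$. A cell that meets $\gamma_i$ has level at most $i$ by maximality, and at least $i-1$ by (2).

*Ports and fluxes.* Translate all the paths by one small generic vector, adjusting the first segment so that it still starts on the bottom facet. Each $\gamma_i$ remains in $U_i$ and meets no new cell. The paths now pass from cell to cell transversally, through the interiors of facets. Two consecutive cells have levels differing by at most one, and their intersection is a facet of the smaller one. Call these intersections *ports*. The facet through which the paths enter the first cell is also a port.

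Choose a normal to each port, pointing upward for the entry port. The *flux* of a port is the algebraic number of times that the $N$ paths cross it. A cell of level $j$ meets only pieces $\gamma_j$ and $\gamma_{j+1}$, and only for leaves whose ancestor $Q_j$ meets that cell. Hence the fluxes of its ports are at most $C2^{n(\ell-j)}$ in absolute value. Its net inward flux is the number of paths that end in it, which is zero if $j<\ell-2$.

*The map.* Orient the ports by their normals, with the convention that gives the entry port the orientation of $I^{n-1}$. On a port of flux $N'$, put a rescaled copy of $g_{N'}$. Send all other boundary points of cells to $y_0$. On the boundary of a cell of level $j$, this defines a map to $Y$ with Lipschitz constant at most
$$C2^{\ell-j}\,2^{j+h}=C2^{\ell+h}.$$
Up to sign, its homotopy class is the net inward flux times $\alpha$.

If $j<\ell-2$, extend it by Property 1 and compose with $\iota$. If $j\ge\ell-2$, the fluxes are bounded. Up to translation and dilation, the boundary map then belongs to a finite list that does not depend on $N$. Each map in the list becomes nullhomotopic in $M$ after composition with $\iota$, and we fix a Lipschitz extension for each. In both cases the extension is $C2^{\ell+h}$-Lipschitz.

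Finally put $F=\iota(y_0)$ outside the cells. The pieces agree on their common boundaries, so $F$ is $C2^{\ell+h}$-Lipschitz. The entry port has flux $N$, so $F$ is a distributor of charge $N$, and its inlet obeys the same bound. Now use (1) and $2^\ell\le CN^{1/n}$. ∎

## 3. Closed forms under the heat flow

In this section $M$ satisfies $(*)$, and no assumption on its homotopy groups is needed.

### 3.1. The system attached to a map

If $m$ is even, let $W=\Lambda^m(\mathbb R^n)^*$ and define $Q(a,b)\,dx=a\wedge b$. If $m$ is odd, let $W$ be the sum of two copies of $\Lambda^m(\mathbb R^n)^*$ and define
$$Q\big((a,a'),(b,b')\big)\,dx=\tfrac12(a\wedge b'+b\wedge a').$$
In both cases $Q$ is symmetric of signature $(\nu,\nu)$. Fix a linear map $\Pi:W\to\mathbb R^\nu$ such that
$$Q(w,w)\le|\Pi w|^2\qquad(w\in W).\tag{3}$$
Put $k=\nu+1$. For a linear map $A=(a_1,\dots,a_k):\mathbb R^k\to W$, write $Q(A)$ for the matrix $(Q(a_i,a_j))$. Since $k>\nu$, this matrix is never definite. We write $|\cdot|$ for Euclidean norms, including on matrices.

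The same formulas, integrated over $M$, define a symmetric form on $H^m(M;\mathbb R)$ or on the sum of two copies of it. By $(*)$, after reversing the orientation if necessary, this form has at least $k$ positive directions. So there are smooth closed $m$-forms, or pairs of such forms, $\beta_1,\dots,\beta_k$ whose products are $\delta_{ij}\omega+d\tau_{ij}$. Here $\omega$ is a volume form of integral $1$.

For a Lipschitz map $f:\mathbb R^n\to M$, put $A=(f^*\beta_1,\dots,f^*\beta_k)$ and $J\,dx=f^*\omega$. Let $G$ be the matrix of vector fields corresponding to the forms $f^*\tau_{ij}$. In the sense of distributions,
$$dA=0,\qquad Q(A)=J\,\mathrm{Id}+\operatorname{div}G,\tag{4}$$
and for a constant $C_0$,
$$|A|\le C_0|df|^m,\qquad|J|\le C_0|df|^n,\qquad|G|\le C_0|df|^{n-1}.\tag{5}$$

Let $P_s=e^{s\Delta}$ be convolution with the heat kernel $K_s$, and write $w_s=P_sw$. It acts on coefficients and preserves closedness. Hölder's inequality gives
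$$|\nabla P_sw|\le C_r\,s^{-1/2}\,(P_s|w|^r)^{1/r}\qquad(r>1).\tag{6}$$

### 3.2. The commutator

**Definition 2 (Defect).** The *defect* of $A$ at time $s>0$ is the matrix field
$$R_s=P_sQ(A)-Q(A_s).$$

With this notation, (4) becomes
$$J_s\,\mathrm{Id}=Q(A_s)+R_s-\operatorname{div}G_s.\tag{7}$$

**Lemma 4 (Commutator).** *Let $A$ be bounded and closed. For every constant $\bar A$ we have $R_s=\operatorname{div}V$, where*
$$|V|\le C\int_0^sP_{s-u}\big(|A_u-\bar A|\,|\nabla A_u|\big)\,du.\tag{8}$$
*If moreover $A\in L^2$, then*
$$\int_0^\infty\|R_s\|_{1}\,\frac{ds}s\le C\|A\|_2^2.\tag{9}$$

*Proof.* Differentiating in $u$ gives
$$\frac{d}{du}P_{s-u}Q(A_u)=-2P_{s-u}\sum_lQ(\partial_lA_u).$$
If $a,b$ are smooth closed forms and $\bar a$ is constant, Cartan's formula gives
$$\partial_la\wedge\partial_lb=d\big(i_{e_l}(a-\bar a)\wedge\partial_lb\big).$$
Hence $2\sum_lQ(\partial_lA_u)=\operatorname{div}Z^u$, with $|Z^u|\le C|A_u-\bar A||\nabla A_u|$. As $u\to0$, we have $Q(A_u)\to Q(A)$ boundedly almost everywhere. Therefore
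$$R_s(x)=\int_0^s\!\!\int\nabla K_{s-u}(y)\cdot Z^u(x-y)\,dy\,du.\tag{10}$$
The integral converges absolutely because $|Z^u|=O(u^{-1/2})$. Taking $V=\int_0^sP_{s-u}Z^u\,du$ proves (8).

For (9), put $e(u)=\sqrt u\,\|\nabla A_u\|_2$. Plancherel's theorem gives
$$\int_0^\infty e(u)^2\,\frac{du}u=\frac12\|A\|_2^2,\qquad\|A_u-A_s\|_2^2\le\|A_u\|_2^2-\|A_s\|_2^2=2\int_u^se(v)^2\,\frac{dv}v$$
for $u<s$. Formula (10) holds at each $x$ for every constant $\bar A$, so we may take $\bar A=A_s(x)$. We have
$$\|A_u(\cdot-y)-A_s\|_2\le\|A_u-A_s\|_2+|y|\,s^{-1/2}e(s).$$
The Cauchy–Schwarz inequality in $x$, followed by the substitution $u=\theta s$, yields
$$\|R_s\|_1\le C\int_0^1\frac{e(\theta s)}{\sqrt{\theta(1-\theta)}}\Big[e(s)+\Big(\int_{\theta s}^se(v)^2\,\frac{dv}v\Big)^{1/2}\Big]d\theta.$$
Integrate against $ds/s$, and use Cauchy–Schwarz and Fubini. The result is at most
$$C\|A\|_2^2\int_0^1\frac{1+\sqrt{\log(1/\theta)}}{\sqrt{\theta(1-\theta)}}\,d\theta,$$
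and this integral is finite. ∎

### 3.3. Scales of small oscillation

The defect is quadratic in the oscillation of $A$. We now show that, where this oscillation is small, a local average of $J$ is of higher order. We measure oscillation with the convex function
$$\Phi(A)=|A|^2+\|\Pi A\|_*,$$
where the nuclear norm $\|\cdot\|_*$ is the sum of the singular values. Fix a smooth function $\chi\ge0$ of integral $1$, supported in the open unit ball $B$.

**Lemma 5 (Moving kernel).** *Let $A,J,G$ satisfy (4), with $|A|,|J|\le C_0$ and $|G|\le C_0\eta$. Let $0<t\le1/2$, and put $s=t^2$ and $\varepsilon=t^{2n+8}$. If*
$$P_{1-\varepsilon}\Phi(A_\varepsilon)(0)-\Phi(A_1(0))\le t^{n+3},\tag{11}$$
*then*
$$\int\chi\,J_s\le C(t^{n+4}+\eta).$$

*Proof.* Put $\bar A=A_1(0)$. The matrix $\Pi\bar A$ has $\nu$ rows and $k=\nu+1$ columns. Choose orthonormal bases $(u_i)$ of $\mathbb R^\nu$ and $(v_i)$ of $\mathbb R^k$, and numbers $\sigma_i\ge0$, such that
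$$\Pi\bar Av_i=\sigma_iu_i\quad(i\le\nu),\qquad\Pi\bar Av_k=0.$$
For a linear map $X:\mathbb R^k\to W$ and $i\le\nu$, define
$$b_i(X)=\langle u_i,\Pi Xv_i\rangle,\qquad z_i(X)=\langle u_i,\Pi Xv_k\rangle,$$
$$\Psi(X)=\|\Pi X\|_*-\sum_ib_i(X),\qquad\Theta(X)=|X-\bar A|^2+\Psi(X).$$

*An inequality for matrices.* For every orthonormal family $w_1,\dots,w_\nu$ in $\mathbb R^k$ we have $\|\Pi X\|_*\ge\sum_i\langle u_i,\Pi Xw_i\rangle$. Start from $w_j=v_j$, and rotate $w_i$ in the plane spanned by $v_i$ and $v_k$. This gives
$$\Psi\ge\sqrt{b_i^2+z_i^2}-b_i\ge0.$$
Since $b_i(\bar A)=\sigma_i$ and $z_i(\bar A)=0$, it follows that
$$z_i^2\le2\Psi\sqrt{b_i^2+z_i^2}\le C\,\Theta\,(\sigma_i+\Theta^{1/2}).\tag{12}$$

*The local oscillation.* The function $\Theta$ is convex and nonnegative, vanishes at $\bar A$, and differs from $\Phi$ by an affine function. So (11) says that $P_{1-\varepsilon}\Theta(A_\varepsilon)(0)\le t^{n+3}$. Put
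$$H=P_{s-\varepsilon}\Theta(A_\varepsilon).$$
Then $P_{1-s}H(0)\le t^{n+3}$, and $K_{1-s}\ge c$ on $B$. Moreover $K_{s-\varepsilon}(x-y)\le Ct^{-n}K_{1-\varepsilon}(y)$ for $x\in B$ and all $y$, because $t^2/2\le s-\varepsilon\le1/4$. Hence
$$\int_BH\le Ct^{n+3},\qquad\sup_BH\le Ct^3.\tag{13}$$
By Jensen's inequality,
$$P_{s-u}\Theta(A_u)\le H\qquad(\varepsilon\le u\le s).\tag{14}$$
In particular $\Theta(A_s)\le H$.

Let $V$ be the field in (8). By (6) with $r=2$ and Jensen's inequality,
$$|A_u-\bar A|\,|\nabla A_u|\le Cu^{-1/2}P_{u/2}\big(|A_{u/2}-\bar A|^2\big).$$
Use (14) for $u\ge2\varepsilon$, and the boundedness of $A$ for $u<2\varepsilon$. We get
$$|V|\le C(tH+\sqrt\varepsilon),\qquad\text{so}\qquad\int_B|V|\le Ct^{n+4}.\tag{15}$$

*The test vector.* Write $\zeta_i=z_i(A_s)=P_{s-\varepsilon}\,z_i(A_\varepsilon)$. On $B$, inequalities (12)–(14) give
$$\zeta_i^2\le C(\sigma_i+t^{3/2})H.\tag{16}$$
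By (12) we also have $|z_i|\le C(\sigma_i^{1/2}\Theta^{1/2}+\Theta^{3/4})$. So (6) with $r=4/3$ gives
$$|\nabla\zeta_i|\le Ct^{-1}\big(\sigma_i^{1/2}H^{1/2}+H^{3/4}\big).$$
When $\sigma_i>t$, these bounds and (13) show that $|\zeta_i|/\sigma_i\le Ct$ and $|\nabla\zeta_i|/\sigma_i\le C$ on $B$. Define
$$v=v_k-\sum_{\sigma_i>t}\frac{\zeta_i}{\sigma_i}\,v_i,\qquad\xi=\frac v{|v|}.$$
Then $|v|\ge1$, and $|\nabla\xi|\le C$ on $B$.

Since $\Pi A_sv_k=\sum_i\zeta_iu_i$, we have
$$\Pi A_sv=\sum_{\sigma_i\le t}\zeta_iu_i-\sum_{\sigma_i>t}\frac{\zeta_i}{\sigma_i}\,\Pi(A_s-\bar A)v_i.$$
On $B$, the first sum has squared norm at most $CtH$ by (16), and the second has squared norm at most $Ct^2H$. By (3),
$$\xi^TQ(A_s)\,\xi\le|\Pi A_s\xi|^2\le CtH\qquad\text{on }B.\tag{17}$$

*Conclusion.* Evaluate (7) on the unit vector $\xi$, multiply by $\chi$, and integrate by parts:
$$\int\chi J_s=\int\chi\,\xi^TQ(A_s)\,\xi-\sum_{i,j}\int\nabla(\chi\xi_i\xi_j)\cdot(V-G_s)_{ij}.$$
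The first term is at most $Ct^{n+4}$ by (17) and (13). The second has absolute value at most $C(t^{n+4}+\eta)$ by (15). ∎

### 3.4. Iteration over scales

From now on, put
$$\kappa=\frac{n+4}{n+3}.$$
Let $\mu(S)$ be the supremum of $J_S(0)$ over all $1$-Lipschitz maps $\mathbb R^n\to M$. Composing with translations and reflections shows that $|J_S|\le\mu(S)$ everywhere, for every such map. Thus $\mu$ is bounded and nonincreasing.

**Lemma 6 (Decay).** *For large $S$,*
$$\mu(S)\le C\Big(\frac{\log\log S}{\log S}\Big)^\kappa.$$

*Proof.* Put $\ell=\log S$ and $\lambda(\ell)=(\log\ell)/\ell$. Define $t$ by $t^{n+3}=C_1\lambda(\ell)$, where $C_1\ge1$ will be fixed below. Let $s$ and $\varepsilon$ be as in Lemma 5. For large $S$ we have $t\le1/2$ and $\varepsilon\ge\ell^{-3}$.

Fix a $1$-Lipschitz map, with associated fields $A,J,G$. The function
$$\psi(T)=P_{S-T}\Phi(A_T)(0),\qquad0<T\le S,$$
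takes values in $[0,C]$ and is nonincreasing by Jensen's inequality. The interval $[S^{1/2},S^{3/4}]$ contains at least $\lfloor\ell/(12\log\ell)\rfloor$ intervals of the form $[\varepsilon T,T]$ with disjoint interiors. One of them therefore satisfies
$$\psi(\varepsilon T)-\psi(T)\le C_2\lambda(\ell),$$
where $C_2\ge1$ does not depend on $C_1$. Take $C_1=8C_2$.

This difference is the integral, against the probability density $K_{S-T}$, of the nonnegative function
$$\delta(x)=P_{T-\varepsilon T}\Phi(A_{\varepsilon T})(x)-\Phi(A_T(x)).$$
So the set where $\delta>t^{n+3}$ has probability at most $1/8$. Consider
$$w(x)=\int\chi(y)\,J_{sT}(x+\sqrt T\,y)\,dy.$$
Since $sT\ge\sqrt S$, we have $w\le\mu(\sqrt S)$ everywhere. Where $\delta(x)\le t^{n+3}$, apply Lemma 5 to the fields
$$A(x+\sqrt T\,\cdot),\qquad J(x+\sqrt T\,\cdot),\qquad T^{-1/2}G(x+\sqrt T\,\cdot).$$
It gives $w(x)\le C(t^{n+4}+S^{-1/4})$.

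On the other hand, $J$ is bounded and $T\le S^{3/4}$, so
$$\int K_{S-T}\,w=\int\chi(y)\,J_{S-T+sT}(\sqrt T\,y)\,dy=J_S(0)+O(S^{-1/8}).$$
Taking the supremum over all maps, we obtain for large $\ell$
$$\mu(e^\ell)\le C\lambda(\ell)^\kappa+\tfrac18\,\mu(e^{\ell/2}).$$
Since $\lambda(\ell/2)^\kappa\le4\lambda(\ell)^\kappa$, induction over dyadic ranges of $\ell$ proves the lemma. ∎

## 4. Growth of the degree

We can now state the two results in full.

**Theorem 1 (Energy).** *Let $M$ be a closed $(m-1)$-connected Riemannian manifold of dimension $n=2m\ge4$ that satisfies $(*)$. For large $E$,*
$$c\,\frac E{\log E}\le\widetilde D(E)\le C\,\frac E{\log E}.$$

**Theorem 2 (Lipschitz constant).** *Under the same hypotheses, for large $L$,*
$$c\,\frac{L^n}{(\log L)^{1+\frac1{n-1}}}\le D(L)\le C\,L^n\Big(\frac{\log\log L}{\log L}\Big)^{1+\frac1{n+3}}.$$

The upper bounds use only $(*)$. They also hold for maps into $M$ from any fixed closed oriented Riemannian $n$-manifold $M'$, and we prove them in that form.

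### 4.1. The lower bounds

Lemmas 1 and 2 give, for every $j$, a self-map of degree $(2^jq_0)^n$ and energy at most $C(j+1)2^{nj}$. Take the largest $j$ for which this bound is at most $E$. Then $2^{nj}\ge cE/\log E$.

Lemmas 1 and 3 give, for every positive multiple $q$ of $q_0$, a self-map of degree $q^n$ and Lipschitz constant at most $Cq(\log q)^{1/(n-1)}$. Take the largest $q$ for which this bound is at most $L$. Then $q^n\ge cL^n(\log L)^{-n/(n-1)}$. ∎

### 4.2. The upper bounds

Fix finitely many orientation-preserving smooth embeddings $\varphi_i:\overline B\to M'$ whose open images cover $M'$. Fix a subordinate partition of unity, read in these charts as functions $\rho_i\in C_c^\infty(B)$.

Given a Lipschitz map $f:M'\to M$, extend $f\circ\varphi_i$ to a map $f_i:\mathbb R^n\to M$ by inversion in the unit sphere. The inversion is conformal, and it is $1$-Lipschitz outside $B$. Hence
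$$\operatorname{Lip}f_i\le C\operatorname{Lip}f,\qquad\int_{\mathbb R^n}|df_i|^n\le C\int_{M'}|df|^n.$$
Let $A^i,J^i,G^i,R^i_s$ be the fields attached to $f_i$. We have $\deg f=\sum_i\int\rho_iJ^i$. Since $\|P_s\rho_i-\rho_i\|_\infty\le Cs$, it follows that
$$|\deg f|\le\sum_i\int_B|J^i_s|+Cs\int_{M'}|df|^n\qquad(s>0).\tag{18}$$

*End of the proof of Theorem 1.* Suppose that $f$ has energy at most $E$. Since $Q(A^i_s)$ is never definite, (7) implies
$$|J^i_s|\le|R^i_s|+|\operatorname{div}G^i_s|.$$
By (5), $\|A^i\|_2^2\le CE$ and $\|G^i\|_{n/(n-1)}\le CE^{1-1/n}$. So (18) gives
$$|\deg f|\le\sum_i\|R^i_s\|_1+Cs^{-1/2}E^{1-1/n}+CsE.$$
Average this over $E^{-1/n}\le s\le E^{-1/(2n)}$ with respect to $ds/s$. By (9),
$$|\deg f|\le\frac{CE}{\log E}+CE^{1-\frac1{2n}},$$
which is the required bound. ∎

*End of the proof of Theorem 2.* Suppose that $f$ is $L$-Lipschitz, so that every $f_i$ is $L'$-Lipschitz with $L'=CL$. Rescaling to a $1$-Lipschitz map gives $|J^i_s|\le L'^n\mu(sL'^2)$. Take $s=1/L'$ in (18):
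$$|\deg f|\le CL^n\mu(L')+CL^{n-1}.$$
Lemma 6 completes the proof. ∎
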